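\documentclass[pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{First order phase transitions in nanoscopic slits at any temperature of bulk coexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equilibrium of two phases confined in a slit is derived from the microscopic interactions. For attractive lattice fluids we prove that the transition occurs where Hill's potentials of the phases are equal, and we obtain a closed Clapeyron-Clausius equation which includes the term of order inverse width. It holds wherever exactly two bulk phases coexist, for forces of long range and for walls of any strength. For symmetric short range forces in three or more dimensions we also prove that the transition is sharp at finite width, provided the phases have a positive interfacial tension and do not completely wet opposite walls. For the ordinary lattice gas the results cover all temperatures below the critical one.
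\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}
Over the past decades many works have dealt with phase equilibrium in small systems from the thermodynamical side \cite{Hill,Boer,Rauter,Evans1,Evans2,Malijevsky}. Starting from Hill's theory, Boer and Dumitru \cite{Boer} found that coexisting nanoscopic phases have equal subdivision potentials $\mathcal E$. They deduced a generalized Clapeyron-Clausius equation, in which the variation of the particle number with temperature is left undetermined. For fluids in pores the corresponding relations are the Kelvin equation and the Clapeyron equations of Evans and Marini Bettolo Marconi \cite{Evans1,Evans2}. All these derivations presuppose that each confined phase has a thermodynamical potential of its own.

Proofs from statistical mechanics have a narrower range. The closest result is that of Borgs and Koteck\'y \cite{BK}, who established the shift and the rounding of the transition in a cube. They require finite range forces, low temperatures and weak walls, and they explicitly exclude wetting. The whole subcritical region has been reached for the planar Ising model in a square with minus boundary conditions \cite{SS,KM}. In higher dimensions we can mention the theory of wall free energies \cite{FP} and of droplets on a wall \cite{BIV} for Ising models. For symmetric, neutral walls the persistence of the transition in wide slabs follows from Ref.~\cite{Slab}.

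In the present paper we remove, for a slit, the restrictions on the temperature, on the walls and on the range of the attractive forces. We will prove the condition $\mathcal E_1=\mathcal E_2$ and the closed equation \eqref{eq:clap}, without using any expansion or particle-hole symmetry. For short range forces we will then prove that a wide slit has a true coexistence line, governed by the exact equation \eqref{eq:exact}. The form of these equations is the classical one \cite{Evans1,Evans2}. What is new, to our knowledge, is the proof that they hold, and that the two confined phases exist, in this generality.

\section{Theory}\label{sec:2}
Let us consider a fluid on the lattice $\mathbb Z^d$, $d\ge2$, with occupation numbers $n_x\in\{0,1\}$. Boltzmann's constant is set to one. The energy is
\begin{equation}\label{eq:H}
H=-\sum_X J_X\prod_{x\in X}n_x ,\qquad J_X\ge0,\qquad \sum_{X\ni0}J_X\,\mathrm{diam}\,X<\infty ,
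\end{equation}
where $X$ runs over finite sets of at least two sites and $J$ is translation invariant. The fluid has a minimal Gibbs state $\pi_1$ and a maximal one $\pi_2$, obtained with an empty and a filled exterior. Both are translation invariant and mixing. We fix a temperature $T_0>0$ and a chemical potential $\mu_0$ at which exactly two phases coexist:
\begin{quote}
(H) $\pi_1\ne\pi_2$, and every translation invariant Gibbs state is a mixture of $\pi_1$ and $\pi_2$.
\end{quote}
We denote the pressure by $p_0$, the densities by $\rho_1<\rho_2$ and the entropies per site by $s_1$, $s_2$. The standard tools used below are the variational principle, the strong subadditivity and upper semicontinuity of entropy \cite{Georgii}, and the FKG and Holley inequalities \cite{GHM}.

The slit consists of the layers $z=1,\dots,L$, the exterior being empty. A particle in layer $z$ has the additional energy $W(z)+W'(L+1-z)$. About the walls we assume only that $\sum_z(|W(z)|+|W'(z)|)<\infty$. A pore of lateral side $M$ has area $A=M^{d-1}$ and grand potential $\Omega$, and we put $\omega_L=\lim_{M\to\infty}\Omega/A$. Tiling the slit with such pores and using \eqref{eq:H} gives $|\Omega/A-\omega_L|\le\text{const}\cdot L/M$. Thus the asymptotics of $\omega_L$ also describe finite pores with $M/L\to\infty$.

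By a state on an interval $I$ of layers we mean a probability measure $P$ which is invariant under lateral translations. Periodic states are treated through their lateral averages. Let $E$, $S$ and $N$ be the energy, entropy and particle number per unit area. Hill's potential per unit area is
\begin{equation}\label{eq:Hill}
\mathcal E(P)=E-T_0S+p_0|I|-\mu_0N .
\end{equation}
Here $E$ contains the interactions inside $I$ and the potentials of those walls which are attached to $I$. Without walls $\mathcal E\ge0$, because for $J_X\ge0$ the logarithm of the partition function is superadditive. With walls $\mathcal E$ is therefore bounded below.

We set $T=T_0+\tau/L$, $\mu=\mu_0+\nu/L$ and $b_i=\tau s_i+\nu\rho_i$. The variational principle for the slit reads
\begin{equation}\label{eq:var}
f_L\equiv\omega_L+p_0L=\min_P F(P),\qquad F(P)=\mathcal E(P)-\frac{\tau S+\nu N}{L},
\end{equation}
and the minimizers are the invariant Gibbs states. To find the limit of $f_L$ we need three properties of $\mathcal E$.

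\emph{(a) Local equilibrium.} Let $P_L$ be states of the slit with $\mathcal E(P_L)$ bounded as $L\to\infty$. Average $P_L$ over the $L$ vertical shifts which bring one of its layers to height zero. Any limit point $\bar P$ is translation invariant. Its energy and particle densities are the limits of $E/L$ and $N/L$, and its entropy density is at least $\limsup S/L$. Since $\mathcal E/L\to0$, the bulk variational principle forces equality for the entropy and shows that $\bar P$ is a Gibbs state. By (H), along a subsequence,
\begin{equation}\label{eq:LE}
\bar P=(1-\varphi)\pi_1+\varphi\pi_2,\qquad
\frac{(S,N)}{L}\to(1-\varphi)(s_1,\rho_1)+\varphi\,(s_2,\rho_2)
\end{equation}
for some $\varphi\in[0,1]$.

\emph{(b) Cutting and gluing.} Let a lower interval $I$ and an upper interval $I'$ overlap in a zone $B$ of $k$ layers. The lower wall may be attached to $I$ and the upper wall to $I'$, but no wall is attached to $B$. For any state on $I\cup I'$, strong subadditivity gives
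\begin{equation}\label{eq:cut}
\mathcal E_{I\cup I'}\ge\mathcal E_I+\mathcal E_{I'}-\mathcal E_B-\eta_k ,
\end{equation}
where
\begin{equation*}
\eta_k=\sum_{X\ni0,\ \mathrm{diam}X>k}J_X\,\mathrm{diam}\,X+\sum_{z>k}\bigl(|W(z)|+|W'(z)|\bigr)
\end{equation*}
bounds the energy terms which reach across $B$. Note that $\eta_k\to0$.

Conversely, two states on $I$ and $I'$ which coincide on $B$ are the restrictions of a state on $I\cup I'$ with
\begin{equation}\label{eq:glue}
\mathcal E_{I\cup I'}\le\mathcal E_I+\mathcal E_{I'}-\mathcal E_B+\eta_k .
\end{equation}
Indeed, restrict both to a lateral box of side $M$, and make the parts below and above $B$ conditionally independent given $B$. Repeat this independently in the boxes of a tiling, average over lateral translations and let $M\to\infty$. By upper semicontinuity a limit point has $S\ge S_I+S_{I'}-S_B$, which gives \eqref{eq:glue}.

These operations allow us to define the surface quantities. Let $c_i(k)$ be the value of $\mathcal E$ for $\pi_i$ restricted to $k$ layers, without walls. If $e_i$ is the bulk energy density, then
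\begin{equation*}
c_i(k)=(E-ke_i)-T_0(S-ks_i).
\end{equation*}
The first bracket converges as $k\to\infty$, by \eqref{eq:H}. The second is nondecreasing, because $S$ is concave in $k$ with asymptotic slope $s_i$, and it is bounded, because $c_i(k)\ge0$. Hence $c_i=\lim_k c_i(k)$ exists.

Let $G_i(k)$ be the infimum of $\mathcal E$ over all intervals of at least $k$ layers with the lower wall attached, and over all states which equal $\pi_i$ on the top $k$ layers. Define $G_i'(k)$ in the same way for the upper wall. For $i\ne j$, let $G_{ij}(k)$ be the infimum over intervals of at least $2k$ layers without walls, with $\pi_i$ on the bottom $k$ layers and $\pi_j$ on the top $k$ layers. These quantities are nondecreasing in $k$. They are bounded, as one sees by taking $\pi_i$ itself, or independent pieces of $\pi_i$ and $\pi_j$. So we can define the wall tensions and the interfacial tensions
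\begin{equation}\label{eq:gamma}
\gamma_i=\lim_kG_i(k)-\frac{c_i}2,\quad
\gamma_i'=\lim_kG_i'(k)-\frac{c_i}2,\quad
\sigma_{ij}=\lim_kG_{ij}(k)-\frac{c_i+c_j}2 .
\end{equation}
We write $\Gamma_i=\gamma_i+\gamma_i'$. These numbers do not depend on $L$, and wetting films of any thickness are admitted in their definition. Gluing an interface to a wall gives Antonov's inequalities
\begin{equation}\label{eq:Antonov}
\gamma_i\le\gamma_j+\sigma_{ji},\qquad \gamma_i'\le\gamma_j'+\sigma_{ij}.
\end{equation}

Now take states which nearly realize $G_i(k)$ and $G_i'(k)$, and glue them to the two ends of a long piece of $\pi_i$. The resulting state of the slit has $(S,N)/L\to(s_i,\rho_i)$. Using \eqref{eq:glue} twice, and letting first $L$ and then $k$ tend to infinity, one obtains
\begin{equation}\label{eq:upper}
\limsup_{L\to\infty}f_L\le\min_i\,(\Gamma_i-b_i).
\end{equation}

\emph{(c) Pure zones.} Put $n^{(1)}=1-n$, $n^{(2)}=n$ and $\rho^{(i)}=\pi_i(n_x^{(i)})$. Let $N^{(i)}_D$ be the sum of $n^{(i)}$ over a set $D$, and let $\rho^{(i)}_B(P)$ be the mean of $n^{(i)}$ in a zone $B$ of $k$ layers. Given $\eta>0$, we choose constants in the following order.
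\begin{enumerate}
\item $k$ is so large that $\eta_k\le\eta$, and that $c_i(k)$, $G_i(k)$, $G_i'(k)$ and $G_{ij}(k)$ are within $\eta$ of their limits.
\item $\epsilon<1/8$ is so small that $k\kappa(4\epsilon)\le\eta$, where $\kappa(a)=c_0a-T_0[a\ln a+(1-a)\ln(1-a)]$ and $c_0=\sum_{X\ni0}J_X+|\mu_0|+\sup|W|+\sup|W'|$.
\item $r$ is so large, and then $t\in(0,\eta/k]$ so small, that at temperature $T_0$ the center of a cube of radius $r$ has density at most $\rho_2+\epsilon$ with filled exterior at $\mu_0+2t$, and at least $\rho_1-\epsilon$ with empty exterior at $\mu_0-2t$.
\end{enumerate}
We call $P$ \emph{regular} near $B$ if, at all sites within distance $r$ of $B$, the conditional probability of occupation given all other sites lies between those of the bulk fluid at $(T_0,\mu_0\pm2t)$.

Let $Q$ be the maximal Gibbs state of the layers within distance $r$ of $B$, with filled exterior, at $(T_0,\mu_0+2t)$. By Holley's inequality $Q$ stochastically dominates both $\pi_2$ and any regular $P$, and its density in $B$ is at most $\rho_2+\epsilon$. Together with the analogous argument for holes this gives
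\begin{equation}\label{eq:dom}
\rho_B^{(i)}(P)\le\rho^{(i)}+\epsilon,\qquad i=1,2 .
\end{equation}
We call $B$ \emph{$i$-pure} if $P$ is regular near $B$ and $\rho_B^{(i)}(P)\ge\rho^{(i)}-2\epsilon$.

In a pure zone $P$ can be replaced by $\pi_i$ at small cost. This is the continuity of entropy in Ornstein's distance \cite{Shields}, combined with monotone coupling. Take $i=2$; the other case is the same. Monotone couplings of $P$ with $Q$ and of $\pi_2$ with $Q$ exist, and they can be made invariant by averaging. They disagree on fractions at most $3\epsilon$ and $\epsilon$ of the sites of $B$. Composing them, we can change a fraction at most $4\epsilon$ of these sites so that the law on $B$ becomes exactly $\pi_2$. Each of the two configurations is determined by the other one and by the set of changed sites. Hence $S$ changes by at most $k$ times the binary entropy of $4\epsilon$, and $\mathcal E$ changes by at most $k\kappa(4\epsilon)\le\eta$. Cutting at the modified zones by means of \eqref{eq:cut}, one obtains
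\begin{align}
\mathcal E(P)&\ge\Gamma_i-5\eta &&\text{if $P$ has an $i$-pure zone,}\label{eq:one}\\
\mathcal E(P)&\ge\gamma_i+\sigma_{ij}+\gamma_j'-9\eta &&\text{if an $i$-pure zone lies below a disjoint $j$-pure one.}\label{eq:two}
\end{align}

Let us now prove the inequality opposite to \eqref{eq:upper}. The difficulty is that an equilibrium state may be a fine mixture of the two phases and have no pure zone. We will show that such a zone can always be produced at negligible cost.

Let $P_L$ be the minimal Gibbs state of the slit, which is invariant and satisfies the FKG inequality. By \eqref{eq:upper} its $\mathcal E$ is bounded. We pass to a subsequence along which $f_L$ tends to its lower limit and \eqref{eq:LE} holds. A zone is called interior if its distance to both walls exceeds $\sqrt L$. For large $L$ any Gibbs state of the slit is regular near the interior zones, and this remains true if the chemical potential in some layers is changed by $\pm t$. Choose the labels $i\ne j$ so that $b_i\ge b_j$, and let $\alpha$ be the weight of $\pi_i$ in $\bar P$.

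If $\alpha=0$, the mean of $n^{(j)}$ over the slit tends to $\rho^{(j)}$, so some interior zone is $j$-pure. Then \eqref{eq:LE} and \eqref{eq:one} give $f_L\ge\Gamma_j-b_j-5\eta-o(1)$.

If $\alpha>0$, let $D$ be a block of lateral side $\ell$ and height $k$ in a zone $B$. By \eqref{eq:LE} and Jensen's inequality, the average of $P_L(e^{tN_D^{(i)}/T})$ over the interior zones is asymptotically at least $\alpha\exp(t|D|\rho^{(i)}/T_0)$. So for large $L$ there is an interior zone with
\begin{equation*}
P_L\bigl(e^{tN_D^{(i)}/T}\bigr)\ge\frac\alpha2\,e^{t|D|\rho^{(i)}/T}.
\end{equation*}
Add $-tN_B^{(i)}$ to the energy. Let $f_L^t$ be the new minimum in \eqref{eq:var} and let $P'$ be a minimizer. Since $P_L$ is a Gibbs state, $f_L-f_L^t$ is the limit of $(T/A)\ln P_L(e^{tN^{(i)}/T})$, where $N^{(i)}$ is counted in the part of $B$ lying in a lateral box of area $A$. This exponential is a product over translates of $D$, and all its factors are monotone in the same direction. The inequality $F(P')\ge f_L$ and the FKG inequality therefore give
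\begin{equation}\label{eq:pur}
tk\,\rho_B^{(i)}(P')\ge f_L-f_L^t\ge\frac{T}{\ell^{d-1}}\ln P_L\bigl(e^{tN_D^{(i)}/T}\bigr)\ge tk\,\rho^{(i)}-\frac{T\ln(2/\alpha)}{\ell^{d-1}} .
\end{equation}
For a large $\ell$, independent of $L$, the zone $B$ is thus $i$-pure for $P'$. Moreover $F(P')\le f_L^t+tk\le f_L+\eta$. Property (a), applied to $P'$, gives $(\tau S+\nu N)/L\le b_i+o(1)$. With \eqref{eq:one} we find $f_L\ge\Gamma_i-b_i-6\eta-o(1)$.

Since $\eta$ is arbitrary, $f_L\to\min_i(\Gamma_i-b_i)$. The function $f_L$ is concave in $(\tau,\nu)$. Hence the convergence is locally uniform, and its derivatives converge wherever the limit is differentiable. With $\delta T=T-T_0$, $\delta\mu=\mu-\mu_0$ and $\delta p=p-p_0$, where $p$ is the pressure of the bulk reservoir, we have proved our first result.

\emph{Under the assumptions \eqref{eq:H} and (H), for arbitrary summable wall potentials, and uniformly for bounded $L\,\delta T$ and $L\,\delta\mu$, Hill's potential of the slit is}
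\begin{equation}\label{eq:main}
\omega_L+pL=\min(\mathcal E_1,\mathcal E_2)+o(1),\qquad
\mathcal E_i=\Gamma_i+L\,(\delta p-s_i\,\delta T-\rho_i\,\delta\mu).
\end{equation}
\emph{Where $\mathcal E_i$ is strictly the smaller potential, $(S,N)/L$ tends to $(s_i,\rho_i)$. The transition therefore takes place at $\mathcal E_1=\mathcal E_2+o(1)$, that is on the line}
\begin{equation}\label{eq:kelvin}
(s_2-s_1)\,\delta T+(\rho_2-\rho_1)\,\delta\mu=\frac{\Gamma_2-\Gamma_1}{L}+o(L^{-1}).
\end{equation}

To pass to the variables $T$ and $p$, note that (H) and the convexity of the bulk pressure give $L\,\delta p=\max_ib_i+o(1)$. On the line \eqref{eq:kelvin} the maximum is attained by the phase with the larger $\Gamma_i$. Eliminating $\delta\mu$, one obtains
\begin{equation}\label{eq:clap}
(v_1-v_2)\,\delta p-(\bar s_1-\bar s_2)\,\delta T=v_*\,\frac{\Gamma_2-\Gamma_1}{L}+o(L^{-1}),
\end{equation}
where $v_i=1/\rho_i$, $\bar s_i=s_i/\rho_i$, and $v_*$ is the specific volume of the phase with the smaller $\Gamma_i$. This is the Clapeyron-Clausius equation of the slit in closed form. Every coefficient is fixed by the interactions and is independent of $L$.

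So far the transition is sharp only in the limit $L\to\infty$. Let us now show that it can be a true discontinuity at finite width, for a laterally infinite slit. We suppose that $d\ge3$, that $J_X=0$ unless $X$ lies in a unit cube, and that $J$ is invariant under the reflection of each axis. Then $\sigma_{12}=\sigma_{21}\equiv\sigma$. Put $\Delta=\gamma_1-\gamma_2$ and $\Delta'=\gamma_1'-\gamma_2'$. Both lie in $[-\sigma,\sigma]$, by \eqref{eq:Antonov}. We assume that
\begin{equation}\label{eq:theta}
\vartheta\equiv2\sigma-|\Delta-\Delta'|>0 .
\end{equation}
For $\sigma>0$ this excludes only the case in which the two walls are completely wetted by opposite phases, where the interface is expected to unbind from both \cite{Parry}. For identical walls the condition is simply $\sigma>0$.

We regard the slit as a model in $d-1$ dimensions whose spins are the vertical lines of $L$ sites. On a lateral torus it is reflection positive with respect to planes of sites. Divide it into columns $C$ of lateral side $\ell$, neighboring columns sharing their boundary lines. Fix $0<\delta<(\rho_2-\rho_1)/8$. A column is \emph{$i$-good} if the mean occupation $\rho_y$ of each of its lines $y$ satisfies $|\rho_y-\rho_i|<\delta$. It is bad if it is neither 1-good nor 2-good. Neighboring good columns have the same label.

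We use two known results. The first is the chessboard estimate \cite{FL}. For a reflection symmetric function $g\ge0$ of one column, with copies $g_C$, it gives
\begin{equation}\label{eq:chess}
\langle g\rangle\le\Bigl\langle\prod_Cg_C\Bigr\rangle^{\ell^{d-1}/A}
\end{equation}
on the torus. Let $\zeta$ be the limit of the right hand side, as $A\to\infty$, when $g$ is the indicator of a bad column.

The second is the forbidden gap theorem of Biskup and Koteck\'y \cite{Gap}, which applies because $d-1\ge2$. There is a $\zeta_0>0$, depending only on $\delta$ and $d$, with the following property. If $\zeta<\zeta_0$, then in every Gibbs state ergodic under translations by multiples of $\ell$, one of the two good labels is carried by a fraction at least $1-\delta$ of the columns. Our task is thus to make $\zeta$ small.

Introduce the function
\begin{equation*}
u_C=\min\Bigl\{1,\ \delta^{-1}\min_i\max_{y\in C}|\rho_y-\rho_i|\Bigr\},
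\end{equation*}
which equals 1 on bad columns, and add $-\vartheta\ell^{d-1}\sum_Cu_C$ to the energy. The modified model is reflection positive with respect to the planes between columns. Its functional on $\ell$-periodic states is $\tilde F(P)=F(P)-\vartheta P(u_C)$, with minimum $\tilde f_L$. Changing one site changes the added term by $O(1/L)$ at fixed $\ell$ and $\delta$, so regularity is preserved. The exponential Chebyshev inequality gives
\begin{equation}\label{eq:zeta}
\zeta\le\exp\bigl[-\ell^{d-1}(\vartheta+\tilde f_L-f_L)/T\bigr].
\end{equation}

We will prove that for every sufficiently large $\ell$, and all sufficiently large $L$,
\begin{equation}\label{eq:gap}
\tilde f_L\ge f_L-\vartheta+\frac{\vartheta\delta}{40},
\end{equation}
uniformly for bounded $(\tau,\nu)$. It suffices to consider a sequence $L\to\infty$ along which $(\tau,\nu)$ converges, and we pass to subsequences freely. We take $\eta=\vartheta\delta/500$ in (c).

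First consider any $\ell$-periodic states with bounded $\mathcal E$ and $P(u_C)>1/2$. Call a height $z$ $i$-typical if every line of $C$ has mean occupation within $\epsilon'$ of $\rho_i$ between the heights $z$ and $z+q-1$. Probabilities in the fixed column $C$ are at most $\ell^{d-1}$ times their lateral averages. So, by \eqref{eq:LE} and the mixing of $\pi_i$, we can let $q\to\infty$ and $\epsilon'\to0$ so slowly that the expected fraction of heights which are typical for neither phase tends to zero.

Let $\varphi_C$ be the fraction of 2-typical heights. With probability tending to one, every line of $C$ has $\rho_y=\rho_1+\varphi_C(\rho_2-\rho_1)+o(1)$. On the other hand $P(u_C)>1/2$ implies that $u_C\ge1/4$ with probability at least $1/3$. Therefore, for large $L$,
\begin{equation}\label{eq:inter}
P\bigl(\delta/5\le\varphi_C\le1-\delta/5\bigr)\ge\tfrac14 .
\end{equation}
In particular the weight $\varphi$ in \eqref{eq:LE}, which is the limit of $P(\varphi_C)$, lies in $[\delta/20,\,1-\delta/20]$.

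Now let $P$ be a limit of torus states of the modified model, so that $\tilde F(P)=\tilde f_L$. If $P(u_C)\le1/2$, then $\tilde f_L\ge f_L-\vartheta/2$ and \eqref{eq:gap} holds. Otherwise we produce two pure zones. For zones $B_1$, $B_2$ of $k$ layers put
\begin{equation*}
g=\exp\Bigl[\frac tT\bigl(N^{(1)}_{C\cap B_1}+N^{(2)}_{C\cap B_2}\bigr)\Bigr],
\end{equation*}
where a site shared by several columns is divided equally among them.

For a given configuration, the average of $g$ over independent positions of $B_1$ and $B_2$ is a product of two averages. Apply Jensen's inequality inside the segments of $q$ layers which start at $i$-typical heights. It shows that the $i$-th factor is at least $\exp(tk\ell^{d-1}\rho^{(i)}/T)$ times the fraction of these heights, up to $o(1)$. Pairs of zones which overlap or are not interior form a vanishing fraction, and $g$ is bounded. By \eqref{eq:inter} there are thus disjoint interior zones with
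\begin{equation*}
P(g)\ge\frac{\delta^2}{200}\exp\bigl[tk\ell^{d-1}(\rho^{(1)}+\rho^{(2)})/T\bigr].
\end{equation*}

Add also $-t(N^{(1)}_{B_1}+N^{(2)}_{B_2})$ to the energy and let $P'$ be a minimizer. We repeat \eqref{eq:pur}, with \eqref{eq:chess} in place of the FKG inequality, and obtain
\begin{equation*}
\rho^{(1)}_{B_1}(P')+\rho^{(2)}_{B_2}(P')\ge\rho^{(1)}+\rho^{(2)}-\frac{T\ln(200/\delta^2)}{tk\,\ell^{d-1}} .
\end{equation*}
For large $\ell$ the last term is smaller than $\epsilon$. Then \eqref{eq:dom} shows that $B_1$ is 1-pure and $B_2$ is 2-pure. Also $\tilde F(P')\le\tilde f_L+2\eta$.

If $P'(u_C)\le1/2$, this gives $\tilde f_L\ge f_L-\vartheta/2-2\eta$, and \eqref{eq:gap} holds again. In the remaining case \eqref{eq:inter} applies to $P'$, so its weight $\varphi$ lies in $[\delta/20,\,1-\delta/20]$. By \eqref{eq:main},
\begin{equation*}
f_L\le(1-\varphi)(\Gamma_1-b_1)+\varphi\,(\Gamma_2-b_2)+o(1).
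\end{equation*}
If $B_1$ lies below $B_2$, subtracting this from the bound given by \eqref{eq:LE} and \eqref{eq:two} yields
\begin{equation*}
F(P')-f_L\ge\varphi\,(\sigma+\Delta)+(1-\varphi)(\sigma-\Delta')-9\eta-o(1).
\end{equation*}
For the opposite order $\Delta$ and $\Delta'$ are interchanged. In both cases the two brackets containing $\sigma$ are nonnegative and their sum is at least $\vartheta$. Hence
\begin{equation*}
\tilde f_L\ge F(P')-\vartheta-2\eta\ge f_L-\vartheta+\frac{\vartheta\delta}{20}-11\eta-o(1),
\end{equation*}
which proves \eqref{eq:gap}.

The relations \eqref{eq:zeta} and \eqref{eq:gap} give $\zeta\le\exp(-\vartheta\delta\ell^{d-1}/40T)$. We fix $\ell$ so large that this is below $\zeta_0$. For all large $L$, every ergodic Gibbs state of the slit then has a density within $2\delta$ of $\rho_1$ or of $\rho_2$. Wherever $\omega_L$ is differentiable in $\mu$, all periodic Gibbs states have the density $-L^{-1}\partial\omega_L/\partial\mu$. This nondecreasing function of $\mu$ thus avoids the interval $(\rho_1+2\delta,\rho_2-2\delta)$. By our first result it passes from $\rho_1+o(1)$ to $\rho_2+o(1)$ across the line \eqref{eq:kelvin}.

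Consequently the density jumps over $(\rho_1+\rho_2)/2$ at a single point $\mu_L(T)$, which satisfies \eqref{eq:kelvin}. The two one-sided derivatives at this point are realized by Gibbs states $P_1$ and $P_2$. Since $\delta$ is arbitrary, (a) shows that their entropies and particle numbers obey $(S_i,N_i)/L\to(s_i,\rho_i)$.

It remains to find the slope. Minimizers at two points $(T,\mu)$ and $(T',\mu')$ always satisfy
\begin{equation*}
(S-S')(T-T')+(N-N')(\mu-\mu')\ge0 .
\end{equation*}
Take two points of the curve $\mu_L$. Use $P_2$ at the first and $P_1$ at the second, and then the opposite choice. The two inequalities show that
\begin{equation}\label{eq:quot}
\frac{\mu_L(T)-\mu_L(T')}{T-T'}=-\frac{s_2-s_1}{\rho_2-\rho_1}+o(1).
\end{equation}
So $\mu_L(T)$ and $\omega_L(T,\mu_L(T))$ are Lipschitz functions, and both are differentiable at almost every $T$. At such a point keep the state $P_i$ fixed and move along the curve. Its grand potential $E_i-T'S_i-\mu_L(T')N_i$ is never below $\omega_L$, and it equals $\omega_L$ at $T'=T$. Therefore $d\omega_L/dT=-S_i-N_i\,d\mu_L/dT$ for $i=1,2$. We have proved our second result.

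\emph{Let $d\ge3$, let the interactions be reflection symmetric and confined to unit cubes, and assume (H) and \eqref{eq:theta}. For every $K$ and all sufficiently large $L$, the slit has a line $\mu_L(T)$, $|T-T_0|\le K/L$, of first order transitions. On it two Gibbs states with $(S_i,N_i)/L=(s_i,\rho_i)+o(1)$ coexist. The line obeys \eqref{eq:kelvin} and \eqref{eq:quot}, and for almost every $T$ it satisfies exactly}
\begin{equation}\label{eq:exact}
\frac{d\mu_L}{dT}=-\frac{S_2-S_1}{N_2-N_1}.
\end{equation}

This is the differential coexistence relation of Refs.~\cite{Boer,Evans2} for phases of equal volume. Near $(T_0,\mu_0)$ the entropy and particle densities of the reservoir approach the segment joining $(s_1,\rho_1)$ and $(s_2,\rho_2)$. Therefore, as $L\to\infty$, Eq.~\eqref{eq:quot} gives the macroscopic law
\begin{equation}
\frac{dp}{dT}\to\frac{\bar s_1-\bar s_2}{v_1-v_2}.
\end{equation}

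\section{The analysis of a particular case}\label{sec:3}
Let us apply these results to a fluid with pair attractions $J_{xy}$ which connect the whole lattice. At $\mu_0=-\frac12\sum_yJ_{0y}$ it is an Ising ferromagnet in zero field. For such a ferromagnet with summable couplings, every translation invariant Gibbs state is a mixture of the plus and minus states \cite{Bodineau,Raoufi}. So (H) holds at every $T_0$ below the critical temperature $T_c$. Here $s_1=s_2$ and $\rho_2-\rho_1=m$, the spontaneous magnetization. Equation \eqref{eq:kelvin} becomes
\begin{equation}\label{eq:pair}
\delta\mu=-\frac{\Delta+\Delta'}{mL}+o(L^{-1}),
\end{equation}
with no hypothesis besides \eqref{eq:H} and the summability of the walls. In three dimensions this includes van der Waals forces, with $J_{xy}\sim|x-y|^{-6}$ and $W(z)\sim z^{-3}$.

For a nearest neighbor attraction $J$ we can say more. Let $W_+$ be the wall with $W(1)=-J$ and $W(z)=0$ otherwise, which acts as a filled layer, and let $W_-=0$. By the FKG inequality a more attractive wall increases the density. So, by \eqref{eq:pair}, $\Delta(W)$ increases when $W$ decreases. Particle-hole symmetry gives $\Delta(W_-)=-\Delta(W_+)$, and hence $\Delta(W_+)\ge0$.

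The usual surface tension of the Ising model is
\begin{equation*}
\sigma_I=\lim_{L\to\infty}\Bigl[\omega_L(W_+,W_-)-\tfrac12\omega_L(W_+,W_+)-\tfrac12\omega_L(W_-,W_-)\Bigr],
\end{equation*}
taken at $(T_0,\mu_0)$; for the order of the limits see Refs.~\cite{MMR,BIV}. It is positive for all $T_0<T_c$ \cite{LP}. Inserting \eqref{eq:main} in this formula one finds $\sigma_I=\Delta(W_+)$. By \eqref{eq:Antonov}, $\sigma\ge\sigma_I>0$.

A slit whose walls have finite range $R$ is stochastically dominated by the slit in which the first and last $R$ layers are filled. The latter is a slit of width $L-2R$ with walls $W_+$. Comparing the two transition points gives $\Delta(W)\le\sigma_I$. Emptying the same layers gives $\Delta(W)\ge-\sigma_I$. This is the counterpart of the inequality of Fr\"ohlich and Pfister \cite{FP}. It extends to all summable $W$, because $\gamma_i$ changes by at most $\sum_z|W(z)-\tilde W(z)|$ when $W$ is replaced by $\tilde W$.

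It follows that \eqref{eq:theta} holds unless $\Delta=-\Delta'=\pm\sigma_I$. In particular, \emph{for $d\ge3$, any $T_0<T_c$ and any two identical summable walls, every sufficiently wide slit has a first order transition, located by \eqref{eq:pair} and governed by \eqref{eq:exact}.}

For walls with $W\le W_+$, monotonicity gives $\Delta=\Delta'=\sigma_I$. Such walls are completely wetted by the liquid, and they produce the largest possible shift. At $T=T_0$ it is
\begin{equation}
\delta\mu=-\frac{2\sigma_I}{mL}+o(L^{-1}),\qquad
\delta p=-\frac{(1-m)\,\sigma_I}{mL}+o(L^{-1}).
\end{equation}
In two dimensions the transition is rounded at finite $L$, but its position is explicit. The formulas of Onsager and Yang \cite{Onsager,Yang} give
\begin{equation}
\lim_{L\to\infty}L\,\delta\mu=-\frac{J+2T_0\ln\tanh(J/4T_0)}{\bigl[1-\sinh^{-4}(J/2T_0)\bigr]^{1/8}} .
\end{equation}

\section{Conclusions}\label{sec:4}
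In this work we have derived the conditions of phase equilibrium in a nanoscopic slit from the Hamiltonian of an attractive lattice fluid. The equality of Hill's potentials locates the transition at every point of two-phase bulk coexistence, for walls of any strength. It leads to a Clapeyron-Clausius equation with no undetermined term. For symmetric short range forces in $d\ge3$, under condition \eqref{eq:theta}, we have also proved that the confined phases are distinct Gibbs states at finite width, whose coexistence line obeys an exact differential equation. For the ordinary lattice gas with identical walls both results hold at all temperatures below $T_c$.

The method gives no rate for the $o(1)$ terms, so in their own domain the low temperature estimates of Ref.~\cite{BK} remain more precise. For many-body forces we have assumed (H) and not verified it. Continuum fluids, non-attractive forces and containers with corners are not covered.

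\begin{thebibliography}{99}
\bibitem{Hill} T. L. Hill, Nano Lett. \textbf{1}, 273 (2001).
\bibitem{Boer} A. Boer and S. Dumitru, arXiv:0803.1363 (2008).
\bibitem{Rauter} M. T. Rauter \emph{et al.}, Nanomaterials \textbf{10}, 608 (2020).
\bibitem{Evans1} R. Evans, U. Marini Bettolo Marconi, and P. Tarazona, J. Chem. Phys. \textbf{84}, 2376 (1986).
\bibitem{Evans2} R. Evans and U. Marini Bettolo Marconi, J. Chem. Phys. \textbf{86}, 7138 (1987).
\bibitem{Malijevsky} A. Malijevsk\'y, arXiv:2610.16367 (2026).
\bibitem{BK} C. Borgs and R. Koteck\'y, J. Stat. Phys. \textbf{79}, 43 (1995).
\bibitem{SS} R. H. Schonmann and S. B. Shlosman, J. Stat. Phys. \textbf{83}, 867 (1996).
\bibitem{KM} R. Koteck\'y and I. Medved', J. Stat. Phys. \textbf{104}, 905 (2001).
\bibitem{FP} J. Fr\"ohlich and C.-E. Pfister, Commun. Math. Phys. \textbf{112}, 51 (1987).
\bibitem{BIV} T. Bodineau, D. Ioffe, and Y. Velenik, J. Stat. Phys. \textbf{105}, 93 (2001).
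\bibitem{Slab} T. Bodineau, Probab. Theory Relat. Fields \textbf{132}, 83 (2005).
\bibitem{Georgii} H.-O. Georgii, \textit{Gibbs Measures and Phase Transitions}, de Gruyter, Berlin 1988.
\bibitem{GHM} H.-O. Georgii, O. H\"aggstr\"om, and C. Maes, in \textit{Phase Transitions and Critical Phenomena}, Vol. 18, Academic Press, London 2001.
\bibitem{Shields} P. C. Shields, \textit{The Ergodic Theory of Discrete Sample Paths}, American Mathematical Society, Providence 1996.
\bibitem{Parry} A. O. Parry and R. Evans, Phys. Rev. Lett. \textbf{64}, 439 (1990).
\bibitem{FL} J. Fr\"ohlich and E. H. Lieb, Commun. Math. Phys. \textbf{60}, 233 (1978).
\bibitem{Gap} M. Biskup and R. Koteck\'y, Commun. Math. Phys. \textbf{264}, 631 (2006).
\bibitem{Bodineau} T. Bodineau, Probab. Theory Relat. Fields \textbf{135}, 153 (2006).
\bibitem{Raoufi} A. Raoufi, Ann. Probab. \textbf{48}, 760 (2020).
\bibitem{MMR} A. Messager, S. Miracle-Sol\'e, and J. Ruiz, J. Stat. Phys. \textbf{67}, 449 (1992).
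\bibitem{LP} J. L. Lebowitz and C.-E. Pfister, Phys. Rev. Lett. \textbf{46}, 1031 (1981).
\bibitem{Onsager} L. Onsager, Phys. Rev. \textbf{65}, 117 (1944).
\bibitem{Yang} C. N. Yang, Phys. Rev. \textbf{85}, 808 (1952).
\end{thebibliography}
\end{document}
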